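\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\title{\bf Structural Zeros Identify Directed Acyclic Graphs with Compositional Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

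\begin{document}
\maketitle

\begin{abstract}
Microbial communities and cell-type mixtures are recorded as compositions with many exact zeros. We show that these zeros determine causal direction. We study structural equation models on arbitrary directed acyclic graphs in which each composition is a smooth random contraction of its parents, and the law of its zero pattern depends only on the zero patterns of the parents. The equations may be nonlinear and non-additive, and the noise belongs to no parametric family. We prove that a pair of nodes can be modeled in both directions only if the zero pattern of each is independent of the other node. It follows that the whole graph is identifiable whenever zeros are informative along its edges, without faithfulness or genericity. For linear mixing with random transition matrices, under a positivity condition and with bounded in-degree and node dimension, a polynomial-time least squares algorithm recovers a graph with $p$ nodes and edge strength $\beta$ from $\beta^{-2}\log p$ observations, up to a power of $\log(1/\beta)$. This is minimax optimal up to that factor. Counterexamples show that identifiability can fail without zeros, without strict contraction, or when only conditional means are specified. The last of these refutes a recent identifiability claim for compositional trees.
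\end{abstract}

\section{Introduction}\label{sec:intro}

A composition is a vector of proportions, such as the relative abundances of bacteria at one body site. When several compositions are measured on each subject, one would like to know which communities seed which others. Conditional independence gives only a partial answer, because it determines a directed acyclic graph (DAG) at best up to Markov equivalence \citep{spirtes}. In particular, it cannot orient a single edge between two sites.

\citet{zmn} introduced graphical models whose nodes are whole compositions. Building on the regression of \citet{fiksel}, they take the conditional mean of a child to be a mixture of a baseline and a stochastic matrix applied to the parent, and they select a directed tree with a Kullback--Leibler score. Their consistency theorem assumes that every true edge has a larger score gain than every false edge, reversed edges included. They leave identifiability and computation for general DAGs open. Orientation is in fact unresolved even for two nodes: Proposition~\ref{prop:mean} below gives a counterexample to their identifiability proposition.

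Most results that orient edges within a Markov equivalence class restrict the noise; see \citet{ni} for a review. Linear non-Gaussian models \citep{shimizu} and additive noise models \citep{peters} add an independent error, which is a poor description of data that lie on the boundary of a simplex. \citet{mesters} weaken independence to mean independence in linear models with scalar nodes, and identify the graph for generic parameters.

The closest work on zeros is parametric and also concerns scalar nodes. \citet{yu} identify DAGs with Gaussian hurdle conditionals when the log odds of a nonzero value is a polynomial with a term in the value of each parent. \citet{choi} treat families of zero-inflated count distributions with specified links. These models and ours are not nested. To our knowledge, no earlier result obtains direction from zeros without a parametric family. The idea that direction can be visible at the edge of the sample space has a counterpart for heavy-tailed linear models in \citet{gnecco}.

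In this paper, we solve both problems for general DAGs in a structural version of the model of \citet{zmn}. The main result, Theorem~\ref{thm:two}, holds for a nonparametric class of mechanisms and for every marginal distribution: if two nodes can be generated from each other in both directions, then the zero pattern of each is independent of the other node. Theorem~\ref{thm:dag} deduces identifiability of the full graph. For linear mixing we make the argument quantitative. The separation between correct and incorrect orientations is derived from the strength of the edges, and Theorem~\ref{thm:finite} shows that learning the directed graph costs only logarithmic factors more than locating one edge.

Section~\ref{sec:method} presents the model and the theory, Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:disc} discusses limitations. The longer proofs are in Appendices~\ref{app:id}--\ref{app:finite}.

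\section{Method}\label{sec:method}

\subsection{Proposed Model}

Let $V=\{1,\dots,p\}$. Node $j$ carries a random vector $X_j$ in the simplex
\[
\cS_j=\Big\{x\in\mathbb{R}^{d_j}:x_r\ge0,\ \sum_r x_r=1\Big\}.
\]
The \emph{pattern} of $x\in\cS_j$ is $z(x)=\{r:x_r>0\}$, and $Z_j=z(X_j)$. For $A\subseteq V$, we write $X_A$, $Z_A$ and $\cS_A$ for the corresponding tuples and product space. Distances in $\cS_A$ are measured by $\max_{j\in A}\|x_j-x_j'\|_1$, so the diameter is at most $2$. A \emph{pattern function} is a function of $z(x)$.

\begin{definition}[Mechanism]\label{def:mech}
A \emph{mechanism} is a random map $F:\cS_A\to\cS_B$ with the following properties.
\begin{itemize}
\item[(M1)] $F$ is infinitely differentiable up to the boundary, and the supremum norm of each derivative has finite moments of all orders.
\item[(M2)] The law of $z(F(x))$ depends on $x$ only through $z(x)$.
\item[(M3)] The Lipschitz constant satisfies $\Lip(F)\le1$ almost surely.
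\end{itemize}
The mechanism is \emph{diluting} if $\Lip(F)<1$ almost surely. When $A$ is empty, a mechanism is an arbitrary random point, and it is diluting.
\end{definition}

For a DAG $G$, let $\pa(j)$ be the set of parents of $j$ and $\nd(j)$ the set of its non-descendants, excluding $j$. An edge $k\to j$ is a \emph{covering edge} if it is the only directed path from $k$ to $j$.

\begin{definition}[Representation]
A DAG $G$ \emph{represents} a law $P$ if $P$ is the law of the solution of
\begin{equation}\label{eq:sem}
X_j=F_j(X_{\pa(j)}),\qquad j\in V,
\end{equation}
for some independent mechanisms $F_j$. The representation is diluting if every $F_j$ is diluting.
\end{definition}

The basic example is the \emph{mixing mechanism}
\begin{equation}\label{eq:mix}
X_j=W_{j0}\,\xi_j+\sum_{k\in\pa(j)}W_{jk}\,\bA_{jk}X_k .
\end{equation}
Here the weights $W_{jk}\ge0$ sum to one, $\xi_j$ is a baseline composition, and each $\bA_{jk}$ is column-stochastic. All of these are random, with an arbitrary joint law within each node. Conditions (M1)--(M3) hold automatically: the map is affine, a sum of nonnegative terms vanishes only when every term does, and the Lipschitz constant is at most $1-W_{j0}$. The mechanism is thus diluting when $W_{j0}>0$ almost surely. Writing $\E[W_{j0}\xi_j]=\omega_{j0}\eta_j$ and $\E[W_{jk}\bA_{jk}]=\omega_{jk}\bM_{jk}$ with $\omega_{jk}=\E W_{jk}$, we obtain
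\begin{equation}\label{eq:mean}
\E[X_j\mid X_{\pa(j)}]=\omega_{j0}\eta_j+\sum_{k\in\pa(j)}\omega_{jk}\bM_{jk}X_k .
\end{equation}
With one parent, this is the mean model of \citet{zmn}, and every choice of their parameters arises in this way.

Definition~\ref{def:mech} also allows nonlinear effects. For instance, $X_k$ in \eqref{eq:mix} may first undergo selection, $x_r\mapsto x_re^{\psi_r(x)}/\sum_l x_le^{\psi_l(x)}$, with arbitrary smooth fitness functions $\psi_r$, provided that the baseline weight is large enough to make the result a contraction. Condition (M2) concerns structural zeros. Sampling zeros, whose frequency depends on abundance, are treated in Corollary~\ref{cor:counts}.

\subsection{Identifiability}

We first show that some assumption beyond \eqref{eq:mean} is unavoidable.

\begin{proposition}[Conditional Means Do Not Orient an Edge]\label{prop:mean}
Let $\mu$ be a law on a simplex that is not a point mass and whose mean $\eta$ has positive coordinates. There is an exchangeable pair $(X,Y)$ with marginals $\mu$ such that $\E[Y\mid X]=\frac12\eta+\frac12\bM X$, where $\bM$ is column-stochastic and its columns are not all equal.
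\end{proposition}

\begin{proof}
Choose a nonconstant coordinate $r$, and put $h(x)=x_r-\eta_r$ and $c=\int xh(x)\,\mu(dx)$. The entries of $c$ sum to zero and $c_r>0$. For $0<\epsilon<1$, take the joint law $\{1+\epsilon h(x)h(y)\}\mu(dx)\mu(dy)$, a construction of \citet{sarmanov}. Then $\E[Y\mid X]=\eta+\epsilon h(X)c$. Let column $l$ of $\bM$ be $\eta+2\epsilon(1\{l=r\}-\eta_r)c$, which lies in the simplex when $\epsilon$ is small.
\end{proof}

By exchangeability, $X\to Y$ and $Y\to X$ satisfy the mean model with the same non-degenerate matrix and have the same population score. Proposition~1 of \citet{zmn} is therefore false as stated, however many zeros $\mu$ has. For structural equations the situation is very different.

\begin{theorem}[Irreversibility]\label{thm:two}
Let $X$ and $Y$ take values in products of simplices. Suppose that $(X,Y)$ has the law of $(X,F(X))$ and also the law of $(F'(Y),Y)$, where $F$ is a diluting mechanism independent of $X$ and $F'$ is a mechanism independent of $Y$. Then
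\[
z(X)\ind Y\qquad\text{and}\qquad z(Y)\ind X .
\]
\end{theorem}

Thus any association between the absence of a part at one node and the composition at the other rules out the reverse model. No density or support condition is imposed. The proof, given in Appendix~\ref{app:id}, studies the Markov chain that moves from $X$ to $Y$ and back. Its transition operator is self-adjoint and preserves the finite-dimensional space of pattern functions, so an association produces a nonconstant pattern eigenfunction with positive eigenvalue. Smoothness and dilution force such an eigenfunction to be continuous, and then to be constant.

For general graphs we use two non-degeneracy conditions. For an edge $k\to j$, let $N_{kj}=(\pa(k)\cup\pa(j))\setminus\{k\}$.

\begin{assumption}[No Redundant Edges]\label{ass:min}
For every edge $k\to j$, the vectors $X_k$ and $X_j$ are dependent given $X_{\nd(j)\setminus\{k\}}$.
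\end{assumption}

\begin{assumption}[Informative Zeros]\label{ass:zero}
For every covering edge $k\to j$, the pattern $Z_k$ and the vector $X_j$ are dependent given $X_{N_{kj}}$.
\end{assumption}

Assumption~\ref{ass:min} is a form of causal minimality. Both assumptions allow the effects along different directed paths to cancel.

\begin{theorem}[DAG Identifiability]\label{thm:dag}
Let $P$ have a diluting representation on $G$. Let $G'$ be any DAG that represents $P$, with parent sets $\pa'(j)$.
\begin{itemize}
\item[(a)] For every node $j$ and every pattern $S$,
\[
\Pr(Z_j=S\mid X_{\pa(j)})=\Pr(Z_j=S\mid X_{\pa'(j)})\quad\text{almost surely}.
\]
\item[(b)] If $(G,P)$ satisfies Assumptions~\ref{ass:min} and~\ref{ass:zero}, then every edge of $G$ is an edge of $G'$, with the same direction. Hence $G$ is the unique minimal DAG that represents $P$.
\end{itemize}
\end{theorem}

Part (a) needs neither assumption. By (M2), the patterns form a discrete Bayesian network, and their law alone would in general identify only a Markov equivalence class. Part (a) says that the abundances determine every conditional distribution of this network. In particular, suppose that all combinations of the possible node patterns have positive probability. Then every edge along which presence affects presence is identified, even if other edges are not.

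For mixing mechanisms, the assumptions follow from simple conditions.

\begin{corollary}[Mixing Mechanisms]\label{cor:mix}
Assume \eqref{eq:mix} with all $W_{j0}>0$ almost surely, and suppose that no node is almost surely a function of the others. Suppose that, for every edge $k\to j$, the matrix $\omega_{jk}\bM_{jk}$ has full column rank and $Z_k$ is not almost surely a function of $X_{\pa(k)}$. Then $G$ is the unique minimal DAG that represents $P$.
\end{corollary}

\begin{proof}
If Assumption~\ref{ass:min} failed, \eqref{eq:mean} and the rank condition would make $X_k$ a function of other nodes. Now let $k\to j$ be a covering edge. There is a part $r$ for which $\pi=\Pr(X_{k,r}=0\mid X_{\pa(k)})$ lies in $(0,1)$ with positive probability. Put $\bar u=1\{X_{k,r}=0\}-\pi$ and $v=\E[\bar uX_k]$. The other parents of $j$ are non-descendants of $k$, so
\begin{equation}\label{eq:v}
\E[\bar uX_j]=\omega_{jk}\bM_{jk}v,\qquad v_r=-\E\big[\pi\,\E(X_{k,r}\mid X_{\pa(k)})\big]<0 .
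\end{equation}
If Assumption~\ref{ass:zero} failed, then $\E[\bar u\mid X_j,X_{N_{kj}}]=0$, which contradicts \eqref{eq:v}.
\end{proof}

One part that is sometimes absent from the parent is therefore enough. Full rank is more than Assumption~\ref{ass:zero} requires: by \eqref{eq:v}, it suffices that $\omega_{jk}\bM_{jk}$ does not annihilate one particular nonzero vector. This covers children with fewer parts than their parents.

\begin{corollary}[Sequencing Counts]\label{cor:counts}
Suppose that we observe only counts $Y_j\sim\mathrm{Multinomial}(R_j,X_j)$, independent given $X$ and the depths $R=(R_j)$. If $R$ is independent of $X$ and $\Pr(\min_jR_j\ge t)>0$ for all $t$, then the law of the counts determines $P$. Under the conditions of Theorem~\ref{thm:dag}(b), it determines $G$.
\end{corollary}

\begin{proof}
Let $(y)_a$ denote a falling factorial, and let $a_{jr}$ be nonnegative integers with $a_j=\sum_ra_{jr}\le t$. Given $\min_jR_j\ge t$, the mean of $\prod_j\{\prod_r(Y_{j,r})_{a_{jr}}/(R_j)_{a_j}\}$ is $\E\prod_{j,r}X_{j,r}^{a_{jr}}$. Moments determine a compactly supported law.
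\end{proof}

\begin{remark}[Zeros and dilution are both needed]
Take a $d\times d$ table of independent unit-scale gamma variables, with shape $2$ on the diagonal and $1$ elsewhere. Let $X$ and $Y$ be its normalized row and column sums; for $d=2$ this is a bivariate beta law of \citet{olkin}. Then $Y=\bA X$, where the columns of $\bA$ are the normalized rows of the table and are independent of $X$. All entries of $\bA$ are positive, so this is a mixing mechanism with positive baseline weight. Its mean $(I+\mathbf{1}\mathbf{1}^\top)/(d+1)$ is invertible. Nevertheless $(X,Y)$ is exchangeable, so the direction is not identifiable in this example without zeros.

Next, let $X$ have a nonconstant pattern. Let $Y$ equal $X$ with probability $1/2$ and an independent copy of $X$ otherwise. This is a mixing mechanism with informative zeros, but it is not diluting, and again the pair is exchangeable.
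\end{remark}

\subsection{Estimation Theories}

We now restrict attention to mixing mechanisms. Fix integers $d\ge2$ and $s\ge1$ and numbers $\kappa,\rho\in(0,1)$. From here on, $C$ denotes a positive constant that depends only on $(d,s,\kappa,\rho)$ and may change between occurrences. Let $\lambda_S$ be the uniform law on the face $\{x:z(x)=S\}$.

\begin{assumption}[Sparsity, Dilution and Positivity]\label{ass:pos}
The law $P$ is generated by \eqref{eq:mix}, with $d_j\le d$, $|\pa(j)|\le s$ and $W_{j0}\ge1-\rho$ for every $j$. Each node has a family $\cZ_j$ of patterns, containing the full pattern, such that almost surely $Z_j\in\cZ_j$ and
\[
\Pr(X_j\in\cdot\mid X_{\pa(j)})\ge\kappa\lambda_S(\cdot)\qquad\text{for all }S\in\cZ_j .
\]
\end{assumption}

The number of children of a node is unrestricted, and the conditional laws may have singular components.

\subsubsection{Score Function and Population Separation}

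For $D\subseteq V$, we use three subspaces of $L^2(P)$. The space $\cE(D)$ consists of the pattern functions of $X_D$. The space $\cP_t(D)$ consists of the polynomials in $X_D$ of total degree at most $t$. The space $\cH_t(D)$ is spanned by products of an element of $\cE(D)$ and an element of $\cP_t(D)$; it is the analogue of the hurdle polynomials of \citet{yu}. We write $\Pi_{\mathcal U}$ for orthogonal projection onto $\mathcal U$, and abbreviate $\{k\}$ to $k$.

\begin{definition}[Zero Signal]
For an edge $k\to j$, let $D_{kj}=N_{kj}\cup\{j\}$ and
\[
\zeta_{kj}=\max_S\Big\|\Pi_{\cH_1(D_{kj})}\big(1\{Z_k=S\}-\Pr(Z_k=S\mid X_{\pa(k)})\big)\Big\|_2 .
\]
\end{definition}

\begin{assumption}[Edge Strength]\label{ass:beta}
For every edge $k\to j$, two columns of $\omega_{jk}\bM_{jk}$ are at $\ell_1$ distance at least $\beta$, where $\beta\in(0,1]$. For every covering edge, $\zeta_{kj}\ge\beta$.
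\end{assumption}

This assumption concerns only the strength of association along true edges. For example, suppose that $\cZ_k$ contains a proper subset and that $\|\omega_{jk}\bM_{jk}v\|_1\ge\sigma\|v\|_1$ for all $v$ with zero sum. In \eqref{eq:v} we then have $|v_r|\ge\kappa^2/d$, and hence $\zeta_{kj}\ge\kappa^2\sigma/(d^22^d)$ for a covering edge.

The score measures how far node $k$ is from being a sink with parents in $B$, as judged by a further set $D$. For integers $2\le m\le L$ and sets $B,D\subseteq V\setminus\{k\}$ with $|B|\le s$ and $|D|\le2s$, put $\cH=\cH_L(B\cup D)$ and
\begin{equation}\label{eq:score}
\Delta(k,B,D)=\max\Big\{\big\|(\Pi_{\cH}-\Pi_{\cE(B)})|_{\cE(k)}\big\|,\
\big\|(\Pi_{\cH}-\Pi_{\cP_m(B)})|_{\cP_{m+d}(k)}\big\|\Big\},
\end{equation}
where the norms are operator norms. The first term is small when patterns are predicted by patterns. The second is small when polynomials of degree $m+d$ are predicted by polynomials of degree $m$. A node with a child cannot have both properties.

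\begin{proposition}[Population Separation]\label{prop:sep}
There is an integer $C_0=C_0(d,s,\kappa,\rho)$ such that, under Assumption~\ref{ass:pos}, the following hold for all $m\ge2$ and $L=m^{C_0}$.
\begin{itemize}
\item[(a)] If $D\subseteq\nd(k)$, then $\Delta(k,\pa(k),D)\le m^C\rho^m$.
\item[(b)] If $k\to j$ is an edge, then $\zeta_{kj}\le m^C\Delta(k,B,D_{kj})+2e^{-m}$ for every $B$.
\end{itemize}
\end{proposition}

For (b), we construct a polynomial in $X_k$ that is conditionally orthogonal to all polynomials of degree $m$, yet has the same covariances with pattern functions as a given pattern indicator. If the score is small, its regression on $X_{B\cup D}$ nearly vanishes, and so does the zero signal. The proof is in Appendix~\ref{app:sep}.

\subsubsection{Finite-Sample Guarantee}

\begin{theorem}[Near-Optimal Recovery in Polynomial Time]\label{thm:finite}
Suppose that we observe $n$ independent draws from $P$, and let $p\ge2$ and $\delta\in(0,1)$.
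\begin{itemize}
\item[(a)] There is a constant $C_1=C_1(d,s,\kappa,\rho)$ with the following property. Under Assumptions~\ref{ass:pos} and~\ref{ass:beta}, the algorithm of Section~\ref{sec:alg} with $m=\lceil C_1\log(e/\beta)\rceil$ and $L=m^{C_0}$ returns $G$ with probability at least $1-\delta$ whenever
\[
n\ \ge\ C\,\frac{\{\log(e/\beta)\}^C}{\beta^2}\,\log\frac p\delta .
\]
It uses at most $Cp^{3s+1}\big(n\{\log(e/\beta)\}^C+p\big)$ arithmetic operations.
\item[(b)] Let $\kappa\le1/4$, $\beta\le\rho/16$ and $p\ge17$. If
\[
n\le\frac{\rho^2(1-\rho)}{512}\,\frac{\log(p-1)}{\beta^2},
\]
then every estimator of $G$ fails with probability at least $1/2$ for some law that satisfies Assumptions~\ref{ass:pos} and~\ref{ass:beta}.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:finite}. The lower bound uses graphs with one edge and a known causal order. Not knowing the order therefore costs at most a power of $\log(e/\beta)$ in the minimax sample size.

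\section{Structure Learning Algorithm}\label{sec:alg}

\subsection{Score Estimation via Least Squares}

Define $\widehat\Delta$ by \eqref{eq:score}, with the empirical distribution in place of $P$ and Hilbert--Schmidt norms in place of operator norms. To compute either term, take an empirically orthonormal basis of the response space, which is $\cE(k)$ or $\cP_{m+d}(k)$. Regress each basis function on the smaller design and on the larger design $\cH$. The square of the term is the total reduction in mean squared residual. The families $\cZ_j$ need not be known.

\subsection{Graph Search via Sink Elimination}

We remove one sink at a time, as in the procedure of \citet{peters}. Start with $A=V$ and repeat the following steps until $A$ is empty.
\begin{enumerate}
\item Choose $k\in A$ and $B\subseteq A\setminus\{k\}$ with $|B|\le s$ to minimize
\[
\max\big\{\widehat\Delta(k,B,D):D\subseteq A\setminus\{k\},\ |D|\le2s\big\}.
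\]
\item Fit an affine regression of $X_k$ on $X_B$ by least squares. Declare $i\in B$ to be a parent of $k$ if moving $x_i$ between some two vertices of $\cS_i$ changes the fitted vector by more than $\beta/2$ in $\ell_1$ norm.
\item Remove $k$ from $A$.
\end{enumerate}

\section{Discussion}\label{sec:disc}

When communities are formed by smooth, diluting transfer from their parents, structural zeros identify the causal graph without a parametric model. The result also applies to scalar proportions with an atom at zero, since these are compositions with two parts.

Several limitations remain. Equation \eqref{eq:sem} excludes hidden confounding. Condition (M2) excludes true extinction whose probability varies with a positive parental abundance, and identifiability is relative to competing models that satisfy Definition~\ref{def:mech}. The finite-sample theorem covers mixing mechanisms with exactly observed compositions. Its constants and logarithmic exponent grow with $d$ and $s$, and we have not evaluated the algorithm on data. Rates for nonlinear mechanisms, for counts of limited depth, and for nodes with many parts are open.

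\appendix

\section{Proofs of Identifiability}\label{app:id}

We use the following theorem of \citet{hennion}. Let $K$ be a bounded operator on a complex Banach space $(\mathcal B,\|\cdot\|)$ whose unit ball is totally bounded in a weaker norm $\|\cdot\|'$. If
\[
\|K^tf\|\le\theta^t\|f\|+c_t\|f\|'\qquad\text{for all }f\in\mathcal B,\ t\ge1,
\]
with finite constants $c_t$, then the essential spectral radius of $K$ is at most $\theta$. Consequently, for $|\lambda|>\theta$ there is a decomposition $\mathcal B=\mathcal N\oplus\mathcal R$ into closed invariant subspaces such that $\mathcal N$ is finite-dimensional, possibly zero, and $K-\lambda$ is nilpotent on $\mathcal N$ and invertible on $\mathcal R$.

The transfer of spectral information from a Banach space to $L^2$ in Step 1 below follows the idea of \citet{lax}. The operator to which we apply it is that of a two-component Gibbs sampler. \citet{diaconis} study such operators in conjugate families, where the eigenfunctions are polynomials.

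\begin{lemma}[No Finite-Valued Eigenfunctions]\label{lem:eig}
Let $H:\cS_A\to\cS_A$ be a diluting mechanism with stationary law $\mu$, and suppose that $Kf(x)=\E f(H(x))$ is self-adjoint on $L^2(\mu)$. If a real function $u$ takes finitely many values and $Ku=\lambda u$ in $L^2(\mu)$ with $\lambda>0$, then $u$ is constant $\mu$-almost surely.
\end{lemma}

\begin{proof}
By dominated convergence, we can fix $m\ge1$ with $\theta:=\E[\Lip(H)^m]<\lambda$.

\emph{Step 1: $u$ has a continuous version.} On the complex space $\mathcal C^m(\cS_A)$, let $|f|_i$ be the supremum of the multilinear operator norm of the $i$th derivative, and let $\|f\|_{(m)}=\sum_{i\le m}|f|_i$. In the chain rule for the $m$th derivative of $f\circ H$, the only term that contains the $m$th derivative of $f$ has norm at most $\Lip(H)^m|f|_m$. The other terms are bounded by $\|f\|_{(m-1)}$ times a polynomial in the norms of the derivatives of $H$. By (M1), we may differentiate under the expectation, which gives
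\[
\|Kf\|_{(m)}\le\theta\|f\|_{(m)}+c\|f\|_{(m-1)}
\]
for a finite $c$. The same calculation shows that $K$ is bounded on $\mathcal C^{m-1}$, so the inequality can be iterated. By the Arzel\`a--Ascoli theorem, the unit ball of $\mathcal C^m$ is totally bounded in $\mathcal C^{m-1}$. Hennion's theorem now gives $\mathcal C^m=\mathcal N\oplus\mathcal R$ at $\lambda$.

Let $\overline{\mathcal N}$ be the image of $\mathcal N$ in $L^2(\mu)$. A self-adjoint operator has no nontrivial Jordan blocks, so $K=\lambda$ on $\overline{\mathcal N}$. Hence $w=u-\Pi_{\overline{\mathcal N}}u$ satisfies $Kw=\lambda w$ and is orthogonal to $\mathcal N$. By self-adjointness, $w$ is also orthogonal to $\mathcal R=(K-\lambda)\mathcal R$. Since $\mathcal C^m$ is dense in $L^2(\mu)$, we have $w=0$. We may therefore replace $u$ by a continuous version.

\emph{Step 2: $u$ is constant.} By continuity, $u$ takes finitely many values on the support of $\mu$. Its level sets there are disjoint and compact. Thus there is $\gamma>0$ such that any two support points at distance less than $\gamma$ have the same value of $u$.

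Let $H_t$ be a composition of $t$ independent copies of $H$, and let $X,X'$ be independent draws from $\mu$, independent of $H_t$. By stationarity, $H_t(X)$ and $H_t(X')$ lie in the support almost surely. Markov's inequality gives
\begin{align*}
\lambda^t\,\E|u(X)-u(X')|&\le\E|u(H_t(X))-u(H_t(X'))|\\
&\le2\|u\|_\infty\Pr\{2\Lip(H_t)\ge\gamma\}\le2\|u\|_\infty(2/\gamma)^m\theta^t .
\end{align*}
Dividing by $\lambda^t$ and letting $t\to\infty$ shows that $u(X)=u(X')$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\mu$ be the law of $X$. The operators
\[
Tg(x)=\E g(F(x)),\qquad T^*f(y)=\E f(F'(y))
\]
are versions of $\E[g(Y)\mid X=x]$ and $\E[f(X)\mid Y=y]$. They are therefore adjoint. Both preserve means, and by (M2) both map pattern functions to pattern functions. Take $F$ and $F'$ independent. Then $H=F'\circ F$ is a diluting mechanism with stationary law $\mu$, and its operator $K=TT^*$ is self-adjoint and positive semidefinite.

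The mean-zero pattern functions of $X$ form a finite-dimensional $K$-invariant space. By Lemma~\ref{lem:eig}, $K$ has no positive eigenvalue on this space, so it vanishes there. For every $u$ in the space, $\|T^*u\|_2^2=\langle u,Ku\rangle=0$. This proves that $z(X)\ind Y$.

If $v$ is a mean-zero pattern function of $Y$, then $Tv$ is a mean-zero pattern function of $X$. Hence $\|Tv\|_2^2=\langle T^*Tv,v\rangle=0$, which proves that $z(Y)\ind X$.
\end{proof}

A set of nodes is \emph{ancestral} if it contains the parents of each of its members.

\begin{lemma}[Two Ancestral Sets]\label{lem:anc}
In the setting of Theorem~\ref{thm:dag}, let $A$ be ancestral in $G$ and let $A'$ be ancestral in $G'$. Put $O=A\cap A'$, $I=A\setminus A'$ and $J=A'\setminus A$. Then $Z_I\ind X_J\mid X_O$ and $Z_J\ind X_I\mid X_O$.
\end{lemma}

\begin{proof}
We may assume that $I$ and $J$ are nonempty. Recursive substitution in \eqref{eq:sem} gives $X_J=\Phi(X_I,X_O)$, where $\Phi$ is built from $(F_j)_{j\notin A}$ and is independent of $X_A$. We check that $\Phi(\cdot,x_O)$ is a diluting mechanism for every $x_O$. Condition (M1) follows from the chain rule and H\"older's inequality. Condition (M2) holds because the patterns outside $A$ are generated successively by transition probabilities that depend only on earlier patterns. By induction along a topological order, each $X_j$ with $j\notin A$ is a function of $x_I$ with Lipschitz constant at most $\Lip(F_j)<1$. Since the norm is a maximum over nodes, $\Phi(\cdot,x_O)$ is diluting.

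The same construction in $G'$ gives a mechanism from $\cS_J$ to $\cS_I$, which need not be diluting. For almost every $x_O$, the conditional law of $(X_I,X_J)$ given $X_O=x_O$ thus satisfies the hypotheses of Theorem~\ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
(a) Let $N$ and $N'$ be the sets of non-descendants of $j$ in $G$ and $G'$. Apply Lemma~\ref{lem:anc} to the pairs $(N,N'\cup\{j\})$ and $(N\cup\{j\},N')$. This gives
\[
\Pr(Z_j=S\mid X_N)=\Pr(Z_j=S\mid X_{N\cap N'})=\Pr(Z_j=S\mid X_{N'}).
\]
The local Markov properties of the two graphs complete the proof.

(b) Let $A$ be nonempty and ancestral in both graphs, and let $k$ be a sink of $G'$ restricted to $A$. We show that $k$ is a sink of $G$ restricted to $A$ and that $\pa(k)\subseteq\pa'(k)$. The result then follows by starting from $A=V$ and removing one node at a time.

Apply Lemma~\ref{lem:anc} to $(\nd(k)\cap A)\cup\{k\}$ and $A\setminus\{k\}$. We obtain
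\[
\Pr(Z_k=S\mid X_{A\setminus\{k\}})=\Pr(Z_k=S\mid X_{\nd(k)\cap A})=\Pr(Z_k=S\mid X_{\pa(k)}).
\]
Suppose that $k$ has a $G$-child in $A$, and let $j$ be the first such child in a topological order of $G$. Since $A$ is ancestral, $k\to j$ is a covering edge and $N_{kj}\cup\{j\}\subseteq A\setminus\{k\}$. The display then contradicts Assumption~\ref{ass:zero}. So $k$ is a sink of both restricted graphs.

It follows that the conditional laws of $X_k$ given $X_{\nd(k)}$, given $X_{\pa(k)}$, given $X_{A\setminus\{k\}}$ and given $X_{\pa'(k)}$ all agree almost surely. If $i\in\pa(k)\setminus\pa'(k)$, this common law is a function of $X_{\nd(k)\setminus\{i\}}$, which contradicts Assumption~\ref{ass:min}.
\end{proof}

\section{Proof of Population Separation}\label{app:sep}

Assumption~\ref{ass:pos} is in force throughout, and $\|\cdot\|_\infty$ denotes the essential supremum. For a polynomial this is its maximum modulus on the product of simplices, because $P$ has full support. Since $m\ge2$, constant factors can be absorbed into $m^C$. For a pattern $S$ of node $k$, write $\phi_S(x)=\prod_{r\in S}x_r$. Let $\phi$ be the product over all parts, which vanishes on the boundary of $\cS_k$.

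\begin{lemma}[Comparison of Norms]\label{lem:norm}
Let $t\ge2$ and $|D|\le3s+1$. Then $\dim\cH_t(D)\le t^C$, and $\|h\|_\infty\le t^C\|h\|_2$ for all $h\in\cH_t(D)$. Moreover, almost surely,
\[
\E[\phi q^2\mid X_{\pa(k)}]\ge t^{-C}\|q\|_\infty^2\qquad\text{for all }q\in\cP_t(k).
\]
\end{lemma}

\begin{proof}
The dimension bound follows by counting monomials and patterns. Successive conditioning in topological order shows that the law of $X_D$ dominates $\kappa^{|D|}\bigotimes_{j\in D}\lambda_{S_j}$ whenever all $S_j\in\cZ_j$. On the corresponding product of faces, $h$ agrees with a polynomial $q$ of degree at most $t$. Let $Q$ be the closure of this product, and let $x_0$ maximize $|q|$ on $Q$.

Markov's polynomial inequality states that $\max_{[0,1]}|g'|\le2t^2\max_{[0,1]}|g|$ for a univariate polynomial $g$ of degree at most $t$. Applying it on segments from $x_0$ gives $|q|\ge|q(x_0)|/2$ on $x_0+(Q-x_0)/(4t^2)$. This set has relative volume at least $t^{-C}$, which proves the first norm bound. For the second, take $Q=\cS_k$, note that $\phi(x_0+(y-x_0)/(4t^2))\ge(4t^2)^{-d}\phi(y)$ for $y\in Q$, and integrate over $y$.
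\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}(a)]
Let $B=\pa(k)$ and $Tf(x)=\E f(F_k(x))$. Since $D\subseteq\nd(k)$, we have $\E[f(X_k)\mid X_{B\cup D}]=Tf(X_B)$. The first term of \eqref{eq:score} vanishes by (M2). For the second, it suffices by Lemma~\ref{lem:norm} to show that, for $f\in\cP_{m+d}(k)$, the function $Tf$ is uniformly within $m^C\rho^m\|f\|_\infty$ of $\cP_m(B)$.

Fix a nonconstant realization of $F_k$, and write it as $F_k(x)=\xi+w\{\Psi(x)-\xi\}$, where $w\le\rho$ and $\Psi:\cS_B\to\cS_k$ is affine. Taylor expansion at $\xi$ gives
\[
\psi(t,x):=f\big(\xi+t\{\Psi(x)-\xi\}\big)=\sum_{i=0}^{m+d}t^ih_i(x),\qquad h_i\in\cP_i(B),
\]
and $|\psi(t,x)|\le\|f\|_\infty$ for $t\in[0,1]$. Put $t_a=1-a/(2dm)$ for $a=1,\dots,d$. Let $\ell_a$ be the Lagrange basis polynomials for these points, and let $c_a=(w/t_a)^{m+1}\ell_a(w)$. Then $\sum_ac_at_a^i=w^i$ for $m<i\le m+d$, so
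\[
f\circ F_k-\sum_ac_a\psi(t_a,\cdot)\in\cP_m(B).
\]
Since $t_a^{m+1}\ge1/4$ and $|\ell_a(w)|\le(2dm)^{d-1}$, we have $\sum_a|c_a|\le m^C\rho^m$. For a constant realization, $f\circ F_k$ already lies in $\cP_m(B)$. Averaging over $F_k$ finishes the proof.
\end{proof}

For part (b), fix a node $k$ and a pattern $S_0$. Put $N=\pa(k)$, $u=1\{Z_k=S_0\}$ and $\bar u=u-\E[u\mid X_N]$. Let $(e_i)$ be an orthonormal basis of $\cP_{m+d}(k)$.

\begin{lemma}[A Polynomial Substitute for a Pattern]\label{lem:wit}
There is a bounded function $f^*=\sum_ib_i^*(X_N)e_i(X_k)$ such that
\begin{equation}\label{eq:wit}
\E[f^*q\mid X_N]=0\quad(q\in\cP_m(k)),\qquad
\E[f^*v\mid X_N]=\E[\bar uv\mid X_N]\quad(v\in\cE(k)).
\end{equation}
Moreover, there are $L_0\le m^C$ and $b_i\in\cH_{L_0}(N)$ with $\|b_i\|_\infty\le m^C$ and $\|f^*-\sum_ib_ie_i\|_\infty\le e^{-m}$.
\end{lemma}

\begin{proof}
Every $h\in\cP_m(k)+\cE(k)$ can be written as $q+v$ with $q\in\cP_m(k)$, $v\in\cE(k)$ and $v=0$ on the full pattern. The decomposition is unique, because $q=h$ on the interior of $\cS_k$. Let $h_a=q_a+v_a$ be an orthonormal basis of this sum space, and define
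\[
\Gamma_{ai}=\E[h_ae_i\mid X_N],\qquad y_a=\E[\bar uv_a\mid X_N].
\]
Since $\E[\bar u\mid X_N]=0$, conditions \eqref{eq:wit} are equivalent to $\Gamma b^*=y$. Every realization of $F_k$ is affine, and its output pattern is determined by its input pattern. The entries of $\Gamma$ and $y$ therefore belong to $\cH_{2m+d}(N)$. By Lemma~\ref{lem:norm}, both $\|\Gamma\|$ and $\|y\|$ are at most $m^C$.

We next bound $\Gamma\Gamma^\top$ from below. Fix a value of $X_N$ outside the null set of Assumption~\ref{ass:pos}. For a unit vector $c$, put $h=\sum_ac_ah_a=q+v$ and $\tau=\|\Gamma^\top c\|$. Then
\begin{equation}\label{eq:tau}
|\E[fh\mid X_N]|\le\tau\|f\|_2\le\tau\|f\|_\infty\qquad\text{for all }f\in\cP_{m+d}(k).
\end{equation}
Take $f=\phi q$. Since $\phi v=0$, Lemma~\ref{lem:norm} gives $\|q\|_\infty\le m^C\tau$. Now take $f=\phi_S$ in \eqref{eq:tau}, for $S\in\cZ_k$. This gives
\[
\Big|\sum_{S'\in\cZ_k,\ S'\supseteq S}v(S')\,\E[\phi_S1\{Z_k=S'\}\mid X_N]\Big|\le\tau+\|q\|_\infty .
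\]
All coefficients lie in $[0,1]$, and the coefficient of $v(S)$ is at least $\kappa\int\phi_S\,d\lambda_S\ge1/C$. Downward induction on $|S|$ yields $\|v\|_\infty\le m^C\tau$. Hence $1=\|h\|_2\le m^C\tau$.

Thus the spectrum of $\Gamma\Gamma^\top$ lies almost surely in $[1/\Lambda,\Lambda]$ for a nonrandom $\Lambda\le m^C$. Define
\[
b^*=\Gamma^\top(\Gamma\Gamma^\top)^{-1}y,\qquad
b=\frac1\Lambda\Gamma^\top\sum_{t<t_0}\Big(I-\frac{\Gamma\Gamma^\top}{\Lambda}\Big)^ty .
\]
Then $\|b^*\|\le m^C$ and $\|b-b^*\|\le m^C\exp(-t_0/\Lambda^2)$. Taking $t_0$ to be a sufficiently large fixed power of $m$ gives the required accuracy. The entries of $b$ lie in $\cH_{L_0}(N)$ with $L_0=2t_0(2m+d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}(b)]
Choose $C_0$ so that $L=m^{C_0}\ge2L_0+m+d$ for all $m\ge2$. Note that $|D_{kj}|\le2s$. Put $U=B\cup D_{kj}$, which contains $N$, and let $\epsilon=\Delta(k,B,D_{kj})$. Define
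\[
g=\sum_ib_i\,\Pi_{\cP_m(B)}e_i\ \in\ \cH_{L_0+m}(U).
\]
If $h\in\cH_{L_0+m}(U)$, then $b_ih\in\cH_L(U)$. The second term of \eqref{eq:score} therefore gives $|\langle e_i-\Pi_{\cP_m(B)}e_i,\,b_ih\rangle|\le\epsilon\|b_ih\|_2$. Summing over $i$ and using Lemma~\ref{lem:wit}, we obtain
\begin{equation}\label{eq:approx}
|\langle f^*-g,h\rangle|\le\alpha\|h\|_2\quad\text{for all }h\in\cH_{L_0+m}(U),\qquad\alpha:=m^C\epsilon+e^{-m}.
\end{equation}

We now use the true graph. Given $X_{\nd(k)}$, the vector $X_U$ is the image of $X_k$ under an independent affine mechanism. Consequently, $\E[g\mid X_k,X_{\nd(k)}]$ is a polynomial of degree at most $m$ in $X_k$, with coefficients that depend on $X_{\nd(k)}$. Likewise, for $v\in\cE(U)$, the function $\E[v\mid X_k,X_{\nd(k)}]$ depends on $X_k$ only through $Z_k$. The law of $X_k$ given $X_{\nd(k)}$ is its law given $X_N$, so \eqref{eq:wit} implies
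\[
\langle f^*,g\rangle=0,\qquad\langle f^*,v\rangle=\langle\bar u,v\rangle\quad\text{for all }v\in\cE(U).
\]
Taking $h=g$ in \eqref{eq:approx} gives $\|g\|_2\le\alpha$. Taking $h=v$ then gives $\|\Pi_{\cE(U)}\bar u\|_2\le2\alpha$.

Finally, the first term of \eqref{eq:score} shows that $\Pi_{\cH_L(U)}u$ is within $\epsilon$ of $\cE(B)\subseteq\cE(U)$. Since $u-\bar u\in\cE(U)$, the projection $\Pi_{\cH_L(U)}\bar u$ is also within $\epsilon$ of $\cE(U)$. Therefore
\[
\|\Pi_{\cH_1(D_{kj})}\bar u\|_2\le\|\Pi_{\cH_L(U)}\bar u\|_2\le\epsilon+2\alpha .
\]
Maximizing over $S_0$ proves the claim.
\end{proof}

\section{Proof of the Finite-Sample Guarantee}\label{app:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(a)]
\emph{Step 1: concentration.} Let $\langle\cdot,\cdot\rangle_n$ be the empirical inner product. For each $U$ with $|U|\le3s+1$, choose an orthonormal basis of $\cH_L(U)$. By Lemma~\ref{lem:norm}, it has at most $m^C$ elements, each bounded by $m^C$. Apply Hoeffding's inequality to the entries of its empirical Gram matrix, and take a union bound over entries and over the at most $(p+1)^{3s+1}$ sets. With probability at least $1-\delta$,
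\begin{equation}\label{eq:gram}
|\langle f,h\rangle_n-\langle f,h\rangle|\le\epsilon_n\|f\|_2\|h\|_2,\qquad
\epsilon_n=m^C\sqrt{\frac{\log(p/\delta)}n},
\end{equation}
for all such $U$ and all $f,h\in\cH_L(U)$. We work on this event. The sample size condition ensures that $\epsilon_n\le1/2$.

Let $\Pi$ and $\widehat\Pi$ be the population and empirical projections onto a subspace of $\cH_L(U)$. For $f\in\cH_L(U)$, put $r=\widehat\Pi f-\Pi f$. Then
\[
(1-\epsilon_n)\|r\|_2^2\le\langle r,r\rangle_n=\langle f-\Pi f,r\rangle_n\le\epsilon_n\|f\|_2\|r\|_2,
\]
so $\|r\|_2\le2\epsilon_n\|f\|_2$. The empirical and population norms are equivalent by \eqref{eq:gram}, and the Hilbert--Schmidt and operator norms differ by a factor of at most $m^C$. Hence, for all triples $(k,B,D)$,
\begin{equation}\label{eq:compare}
\widehat\Delta\le m^C(\Delta+\epsilon_n),\qquad\Delta\le C(\widehat\Delta+\epsilon_n).
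\end{equation}

Put $\epsilon_*=\rho^m+e^{-m}+\epsilon_n$. The constants $C$ in this proof do not depend on $C_1$. By choosing $C_1$ large, and then the constant in the sample size condition, we can thus ensure that
\begin{equation}\label{eq:small}
m^C\epsilon_*<\beta/(2d)
\end{equation}
for each of the finitely many constants $C$ that appear below.

\emph{Step 2: the selected node is a sink.} Suppose that the current set $A$ is ancestral, as it is initially. By Proposition~\ref{prop:sep}(a) and \eqref{eq:compare}, a sink of $A$ paired with its parents has objective value at most $m^C\epsilon_*$. The selected pair $(k,B)$ therefore satisfies
\begin{equation}\label{eq:sel}
\Delta(k,B,D)\le m^C\epsilon_*\qquad\text{for all }D\subseteq A\setminus\{k\}\text{ with }|D|\le2s .
\end{equation}
If $k$ had a child in $A$, its first such child $j$ would give a covering edge with $D_{kj}\subseteq A\setminus\{k\}$. Proposition~\ref{prop:sep}(b) would give $\beta\le\zeta_{kj}\le m^C\epsilon_*$, contrary to \eqref{eq:small}. So $k$ is a sink of $A$, and $A\setminus\{k\}$ is ancestral.

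\emph{Step 3: its parents are recovered.} Let $\mu_l=\E[X_{k,l}\mid X_{\pa(k)}]$. Since $k$ is a sink of $A$, this affine function is the projection of $X_{k,l}$ onto $\cH_L(B\cup\pa(k))$. By \eqref{eq:sel} with $D=\pa(k)$ and Lemma~\ref{lem:norm}, it is uniformly within $m^C\epsilon_*$ of a polynomial in $X_B$. For each parent $i$, some $\mu_l$ changes by at least $\beta/d$ when only $x_i$ changes. By \eqref{eq:small}, this forces $i\in B$.

Thus $\mu_l=\Pi_{\cP_1(B)}X_{k,l}$. By Step 1 and Lemma~\ref{lem:norm}, its least squares estimate has uniform error at most $C\epsilon_n$. The largest $\ell_1$ change in $(\mu_l)$ between two vertices of $\cS_i$ is at least $\beta$ if $i$ is a parent and is zero otherwise. It is estimated with error less than $\beta/2$, so thresholding returns $\pa(k)$. By induction, the output is $G$.

There are at most $Cp^{3s+1}$ triples, and each score takes at most $nm^C$ operations to compute. Each of the $p$ rounds scans the stored scores once. This gives the stated running time.
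\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(b)]
Give each node two parts, and identify a composition with its first coordinate. Let $\nu$ be the equal mixture of a point mass at $0$ and the uniform law on $(0,1)$. Put $\theta=8\beta/\rho\le1/2$. For $j=2,\dots,p$, define $P_j$ as follows. The nodes other than $j$ are independent with law $\nu$. With probability $1-\theta$, node $j$ is a fresh draw from $\nu$. Otherwise $X_j=\rho X_1+(1-\rho)\xi$, with $\xi$ uniform and independent.

This is a mixing model with the single edge $1\to j$, and Assumption~\ref{ass:pos} holds for $\kappa\le1/4$. We have $\omega_{j1}\bM_{j1}=\theta\rho I$ and
\[
\zeta_{1j}\ge\big|\E[(1\{X_1=0\}-\tfrac12)X_j]\big|=\theta\rho/8=\beta,
\]
so Assumption~\ref{ass:beta} holds as well.

Relative to $\nu$, the conditional density of $X_j$ is $1-\theta+\theta r$, where $r$ is a probability density bounded by $2/(1-\rho)$. Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence gives $\mathrm{KL}(P_j\,\|\,\nu^{\otimes p})\le2\theta^2/(1-\rho)$. By Fano's inequality, the average error probability of any estimator of $j$ is at least
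\[
1-\frac{2n\theta^2/(1-\rho)+\log2}{\log(p-1)}\ \ge\ 1-\frac14-\frac14=\frac12 .\qedhere
\]
\end{proof}

\end{document}
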